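\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\e}{{\rm e}}
\newcommand{\re}{\operatorname{Re}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\title{Uniqueness results for a nonlinear \\ inverse spectral problem from a \\ single branch of bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
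\noindent Let $\Omega\subset\R^n$, $n\geq1$, be a smooth bounded domain, let $p>1$, and let $V,q$ be smooth real functions, with $q$ nowhere zero. We consider the branch of positive solutions of $-\Delta u+Vu+qu^p=Eu$ which bifurcates from the first eigenvalue of $-\Delta+V$. For Neumann or Robin conditions, we prove that the boundary values of $u$ along an arbitrarily short arc of this branch determine $V$ if $q$ is known, and $q$ if $V$ is known. For the Dirichlet condition the normal derivative of $u$ does the same, provided the difference of the unknown coefficients is analytic (for instance zero) near the boundary. For the cubic equation on an interval this proviso is not needed, one endpoint is enough, and the data of all bound states determine both $V$ and $q$. This answers, for one unknown coefficient, a question on single branches left open by K.~Ren. The proof represents the branch at high energy as a Laplace transform and uses a Carleman estimate for the wave operator.
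\end{abstract}

\noindent{\bf Keywords: }Inverse spectral problem, Borg--Levinson theorem, nonlinear Schr\"odinger equation, bifurcation, uniqueness, Carleman estimate

\section{Introduction}\label{sec:intro}

This paper deals with an inverse spectral problem for a nonlinear Schr\"odinger equation, in which one observes only the solutions issued from the lowest eigenvalue.
\medskip

Let $\Omega\subset\R^n$, $n\geq 1$, be a bounded connected open set with $C^\infty$ boundary and outward unit normal $\nu$. We fix $p>1$. Throughout, $V$ and $q$ belong to $C^\infty(\Ob;\R)$, and $q$ has no zero in $\Ob$. A bound state of energy $E$ is a real solution $u\not\equiv0$ of
\begin{equation}\label{eq:NLS}
-\Delta u+Vu+q|u|^{p-1}u=Eu\quad\mbox{in }\Omega,\qquad \cB u=0\quad\mbox{on }\partial\Omega .
\end{equation}
The boundary operator $\cB$ and the measurement $\cM$ are of one of the two types
\[
\begin{array}{lll}
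\mbox{Robin:} & \cB u:=\partial_\nu u+\gamma u, & \cM u:=u|_{\partial\Omega},\\[2pt]
\mbox{Dirichlet:} & \cB u:=u, & \cM u:=\partial_\nu u|_{\partial\Omega},
\end{array}
\]
where $\gamma\in C^\infty(\partial\Omega;\R)$ is known. We write $\lambda_1$ for the first eigenvalue of $-\Delta+V$ with this boundary condition, and $\phi_1>0$ for its normalized eigenfunction.

In the linear theory the pair $(\lambda_1,\cM\phi_1)$ is very far from determining $V$. Indeed, if $a>0$ is smooth and equals $1$ near $\partial\Omega$, then $a\phi_1$ is a first eigenfunction of another potential, with the same eigenvalue and the same boundary data. The nonlinear term turns the eigenpair into a curve: when $q>0$, it is classical (see \cite{CC}) that \eqref{eq:NLS} has a positive solution if and only if $E>\lambda_1$, and that this solution $u_E$ is unique. We show that any piece of this curve suffices.

We always compare two pairs $(V_m,q_m)$, $m=1,2$, and objects attached to them carry the index $m$. Except in Theorem \ref{thm:both} only one coefficient is unknown, that is
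\begin{equation}\label{eq:one}
V_1\equiv V_2\qquad\mbox{or}\qquad q_1\equiv q_2 .
\end{equation}

\begin{theorem}\label{thm:simple}
Consider the Robin condition. Assume that $q_1,q_2>0$ and that \eqref{eq:one} holds. If $u_{1,E}=u_{2,E}$ on $\partial\Omega$ for all $E$ in some nonempty open interval, then $V_1\equiv V_2$ and $q_1\equiv q_2$.
\end{theorem}

The data depend on $n$ variables, as does the unknown function, so the problem is formally determined. No smallness, genericity or convexity is assumed. To include focusing nonlinearities and partial measurements, we first describe the data in general.

\subsection{The spectral data of the principal branch}

For either sign of $q$, a curve of small positive solutions $u_E$ bifurcates from $(E,u)=(\lambda_1,0)$, on the side where $(E-\lambda_1)q>0$. We recall its construction in Section \ref{sec:prelim}. A positive solution is called nondegenerate if the linearization of \eqref{eq:NLS} at this solution is invertible. Let $I=I(V,q)$ be the largest open interval with endpoint $\lambda_1$ on which $E\mapsto u_E$ continues as a continuous family of nondegenerate positive solutions. We call $(u_E)_{E\in I}$ the {\it principal branch}. If $q>0$, then $I=(\lambda_1,\infty)$.

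Let $\Gamma$ be a nonempty relatively open subset of $\partial\Omega$. We say that two pairs have {\it the same principal data on $\Gamma$} if
\begin{equation}\label{eq:data}
\cM u_{1,E}=\cM u_{2,E}\quad\mbox{on }\Gamma
\end{equation}
for all $E$ in a subset of $I_1\cap I_2$ having an accumulation point in $I_1\cap I_2$.

\subsection{Main results}

Theorem \ref{thm:simple} is contained in the case $\Gamma=\partial\Omega$ of the following statement.

\begin{theorem}\label{thm:main}
Let $(V_1,q_1)$ and $(V_2,q_2)$ satisfy \eqref{eq:one} and have the same principal data on $\Gamma$. In the Dirichlet case, assume moreover that $V_1-V_2$ and $q_1-q_2$ are real analytic, up to the boundary, near each point of $\Gamma$. Then $V_1=V_2$ and $q_1=q_2$ at every point of $\Omega$ outside the convex hull of $\partial\Omega\setminus\Gamma$.
\end{theorem}

For the cubic equation on an interval the additional assumption can be removed. One scalar function of $E$ then determines the coefficient.

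\begin{theorem}\label{thm:1D}
Let $\Omega=(0,1)$ and $p=3$, and consider the Dirichlet condition. If $(V_1,q_1)$ and $(V_2,q_2)$ satisfy \eqref{eq:one} and have the same principal data on $\Gamma=\{0\}$, then $V_1\equiv V_2$ and $q_1\equiv q_2$.
\end{theorem}

In the same setting, the unlabelled data of all bound states form the set
\[
{\mathcal D}(V,q):=\left\{(E,u'(0),u'(1))\;;\;u\mbox{ is a bound state of energy }E\right\}\subset\R^3 .
\]

\begin{theorem}\label{thm:both}
Let $\Omega=(0,1)$ and $p=3$, and consider the Dirichlet condition. If ${\mathcal D}(V_1,q_1)={\mathcal D}(V_2,q_2)$, then $V_1\equiv V_2$ and $q_1\equiv q_2$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:one} cannot be dropped from Theorem \ref{thm:simple}. Take $\gamma=0$, and let $a>0$ be smooth and equal to $1$ near $\partial\Omega$. For $V:=\Delta a/a$ and $q:=a^{1-p}$ one has $u_E=E^{1/(p-1)}a$, whose boundary values do not depend on $a$.

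Three questions are not settled here. We do not treat coefficients $q$ which vanish somewhere. For the Dirichlet condition, we do not know whether one branch determines $V$ and $q$ simultaneously, nor whether the assumption near $\Gamma$ in Theorem \ref{thm:main} can be removed outside the setting of Theorem \ref{thm:1D}.
\end{remark}

\subsection{Linear and nonlinear inverse spectral theory: a short review}

The linear theory on an interval goes back to G.~Borg \cite{Borg} and N.~Levinson \cite{Lev}. For $n\geq2$, A.~Nachman, J.~Sylvester \& G.~Uhlmann \cite{NSU} and R.G.~Novikov \cite{Nov} recovered the potential from all the eigenvalues and the boundary data of all the eigenfunctions. H.~Isozaki \cite{Iso} showed, by working at large complex energies, that finitely many eigenpairs may be discarded, and M.~Choulli \& P.~Stefanov \cite{CS} that asymptotic information is enough. These results all need infinitely many eigenpairs.
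\medskip

For semilinear elliptic equations, the higher order linearization of A.~Feizmohammadi \& L.~Oksanen \cite{FO} and M.~Lassas, T.~Liimatainen, Y.-H.~Lin \& M.~Salo \cite{LLLS} takes advantage of the nonlinearity. It requires an infinite dimensional family of boundary inputs, whereas \eqref{eq:NLS} has no input other than $E$. Closer to our problem, T.~Shibata \cite{Sh07,Sh09} studied the recovery of a nonlinearity independent of $x$ from the relation between $E$ and $\|u_E\|_{L^2}$. In \cite{Sh13} he considered a variable coefficient on an interval, through the asymptotics of such a curve.

The inverse problem for the boundary data of nonlinear bound states appears as Inverse Problem G in the review of K.~Ren \cite[\S3.6.2]{Ren}. On an interval, Ren obtains linear spectral data from the small amplitude ends of all the branches, and leaves open what can be reconstructed from one entire branch. Theorems \ref{thm:simple}--\ref{thm:1D} address this question. We know of no earlier result in which one branch determines an arbitrary smooth coefficient, even for $n=1$.
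\medskip

Our proof rests on the following observation. With $\kappa^2=(p-1)E$, the rescaled solution $E^{-1/(p-1)}u_E$ agrees, up to an error $O(\e^{-\delta\kappa})$, with a function which is holomorphic in a half-plane $\re\kappa>\sigma$. The difference of two branches thus corresponds, for short times, to a solution of a wave equation with memory, whose initial velocity is a nonvanishing multiple of the difference of the coefficients. This can be handled by the method of A.L.~Bukhgeim \& M.V.~Klibanov \cite{BK,Kl}. We use it in the form developed by O.~Imanuvilov \& M.~Yamamoto \cite{IY} and L.~Baudouin, M.~de Buhan \& S.~Ervedoza \cite{BBE}. The passage from exponentially small errors to exact statements for short times is borrowed from the local Borg--Marchenko theorem of B.~Simon \cite{Si}.
\bigskip

Section \ref{sec:prelim} reduces the problem to $q>0$ and large $E$, and collects some tools. Section \ref{sec:rep} contains the representation formulas at high energy. Theorems \ref{thm:simple}--\ref{thm:both} are proved in Section \ref{sec:proofs}.

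\section{Notations and preliminary results}\label{sec:prelim}

The letters $C,c,\delta$ denote positive constants which may change from line to line and do not depend on the large parameters. We fix $d\in C^\infty(\Ob)$, positive in $\Omega$, and $\delta_0>0$, such that $\{d\leq2\delta_0\}$ is a collar of $\partial\Omega$ on which $d$ is the distance to $\partial\Omega$. According to the alternative \eqref{eq:one}, we set
\begin{equation}\label{eq:f}
(f,l):=(V_2-V_1,1)\ \mbox{ if }q_1\equiv q_2,\qquad (f,l):=(q_2-q_1,p)\ \mbox{ otherwise.}
\end{equation}

Fix $\alpha\in(0,1)$. In the space $\{u\in C^{2,\alpha}(\Ob)\,;\,\cB u=0\}$, consider the open set where $u>0$ on $\Ob$ (Robin case), or $u/d>0$ on $\Ob$ (Dirichlet case). By Hopf's lemma it contains all positive solutions. The map $u\mapsto u^p$ is real analytic from this set into $C^{0,\alpha}(\Ob)$; in the Dirichlet case one writes $u^p=d^p(u/d)^p$. By the analytic implicit function theorem, $E\mapsto u_E$ is analytic on $I$.

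As $\lambda_1$ is simple, the same theorem applies to
\begin{equation}\label{eq:bif}
-\Delta\phi+V\phi+sq\phi^p=E\phi,\qquad \cB\phi=0,\qquad \int_\Omega\phi\,\phi_1\,dx=1
\end{equation}
near $(s,E,\phi)=(0,\lambda_1,\phi_1)$. It gives a unique local curve of solutions, analytic in $s$, with $E'(0)=\int q\phi_1^{p+1}\neq0$. So we may write $s=s(E)$ and $\phi=\phi_E$ for $E$ near $\lambda_1$, and $s(E)$ has a simple zero at $\lambda_1$. The function $|s(E)|^{1/(p-1)}\phi_E$ is $u_E$ when $s(E)>0$. When $s(E)<0$, it is a positive solution for the pair $(V,-q)$.

These solutions are nondegenerate for small $s\neq0$, since the first eigenvalue of the linearization is $(p-1)E'(0)s+o(s)$ and the others stay positive. If $q>0$, every positive solution $u$ is nondegenerate, since its linearization is the sum of $(p-1)qu^{p-1}$ and of the nonnegative operator $-\Delta+V+qu^{p-1}-E$.

\begin{lemma}\label{lem:reduction}
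If two pairs have the same principal data on $\Gamma$, then $q_1$ and $q_2$ have the same sign, and the pairs $(V_m,|q_m|)$ satisfy \eqref{eq:data} for all large $E$.
\end{lemma}

\begin{proof}
By analyticity \eqref{eq:data} holds on the interval $I_1\cap I_2$. This settles the case $q_1,q_2>0$. Otherwise the right endpoint $\lambda$ of $I_1\cap I_2$ is finite. Say it is the right endpoint of $I_1$, so that $q_1<0$ and $\cM u_{1,E}\to0$ as $E\to\lambda$. For a positive solution $\cM u$ has no zero, hence $\lambda\notin I_2$. Therefore $q_2<0$, and $\lambda$ is the first eigenvalue for both potentials.

The quotient $s_1/s_2$ is analytic and positive near $\lambda$. The identity
\[
\left(s_1(E)/s_2(E)\right)^{1/(p-1)}\cM\phi_{1,E}=\cM\phi_{2,E}\quad\mbox{on }\Gamma
\]
holds to the left of $\lambda$, hence also to the right of $\lambda$. There it is \eqref{eq:data} for the pairs $(V_m,-q_m)$, and we are back in the first case.
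\end{proof}

From now on, until the proof of Theorem \ref{thm:both}, we assume $q>0$. We set
\[
\kappa:=\sqrt{(p-1)E},\qquad a:=q^{-1/(p-1)},\qquad v:=E^{-1/(p-1)}u_E .
\]
Then $v$ solves $\cG(v)=0$ and $\cB v=0$, where
\begin{equation}\label{eq:G}
\cG(v):=-\Delta v+Vv+E(qv^p-v)=(-\Delta+V)v+\kappa^2(v-a)+\kappa^2H(a,v).
\end{equation}
Here $H(a,v):=(a^{1-p}v^p-a-p(v-a))/(p-1)$ is analytic near the set $\{v=a>0\}$ and vanishes on it to second order. For $v,w>0$ we put $\Theta(v,w):=(v^p-w^p)/(v-w)$, extended by continuity to $v=w$. Then
\begin{equation}\label{eq:Theta}
\Theta(v,w)-v^{p-1}=w\,\frac{v^{p-1}-w^{p-1}}{v-w}>0 .
\end{equation}

The next two lemmas are standard forms of the maximum principle.

\begin{lemma}\label{lem:comparison}
Let $D\subset\Omega$ be a domain and $v_\pm\in C^2(\overline D)$, with $v_-\geq0$, $v_+>0$ and $\cG(v_-)\leq0\leq\cG(v_+)$ on $\overline D$. Assume that $v_-=0$ on $\partial D$, or that $D=\Omega$ and both functions satisfy the Robin condition. Then $v_-\leq v_+$. Moreover, in the Dirichlet case and for large $\kappa$,
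\begin{equation}\label{eq:bounds}
c\min(1,\kappa d)\leq v\leq C,\qquad |\nabla v|\leq C\kappa^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $t:=\max(v_-/v_+)>1$. Then $\cG(tv_+)>0$, so $z:=tv_+-v_-\geq0$ has a zero at which $-\Delta z>0$. This is impossible at an interior point, and at a boundary point Hopf's lemma contradicts $\cB z=0$.

A large constant is a supersolution. This gives $v\leq C$, and the gradient bound follows from $|\Delta v|\leq C\kappa^2$. Let $\phi$ be the first Dirichlet eigenfunction, with maximum $1$, of a ball of radius $L/\kappa$ whose closure lies in $\Omega$. For fixed large $L$ and small $\epsilon$ we have $\cG(\epsilon\phi)\leq0$, so $v\geq\epsilon\phi$. By continuity this also holds for balls internally tangent to $\partial\Omega$, and the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $U$ be a ball and $U'$ the concentric ball of half the radius. Let $z\in W^{2,n}_{\rm loc}(U)\cap C(\overline U)$ be a real solution of $(-\Delta+P)z=g$, where $P\in L^\infty(U)$ and $P\geq c\kappa^2$. Then for large $\kappa$ we have $|z|\leq\|g\|_\infty+\e^{-\delta\kappa}\|z\|_\infty$ in $U'$.
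\end{lemma}

\begin{proof}
If $U=\{|x|<R\}$, compare $\pm z$ with $\|g\|_\infty+\|z\|_\infty\exp(\epsilon\kappa(|x|^2-R^2))$, for small $\epsilon>0$.
\end{proof}

For $\sigma>0$ let $\Pi_\sigma:=\{\kappa\in\C\,;\,\re\kappa>\sigma\}$. For a holomorphic function $F$ on $\Pi_\sigma$ with values in a separable Hilbert space, we write
\[
\|F\|_{(\tau)}^2:=\frac1{2\pi}\int_\R\|F(\tau+{\rm i}\xi)\|^2\,d\xi ,
\]
and we say that $F\in\cH^2_\sigma$ if $\sup_{\tau>\sigma}\|F\|_{(\tau)}<\infty$. By the Paley--Wiener theorem, the Laplace transform is an isometry from $L^2((0,\infty),\e^{-2\sigma t}dt)$ onto $\cH^2_\sigma$.

\begin{lemma}\label{lem:Laplace}
If $F\in\cH^2_\sigma$ and $F(\kappa)=O(\e^{-\delta\kappa})$ as $\kappa\to+\infty$ along the real axis, then the inverse Laplace transform of $F$ vanishes on $(0,\delta)$.
\end{lemma}

\begin{proof}
Taking scalar products, we may assume that $F$ is scalar. If $g$ is the inverse transform, then $\int_0^\delta\e^{-\kappa t}g(t)\,dt=O(\e^{-\delta\kappa})$. By \cite[Lemma A.2.1]{Si}, an integrable function with this property vanishes on $(0,\delta)$.
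\end{proof}

Finally we need a Carleman estimate with a term at $t=0$. It is of the type found in \cite{IY,BBE}, and in our situation the proof is short. We write $\Box:=\partial_t^2-\Delta$ and $\Phi(t,x):=|x|^2-t^2/2$.

\begin{lemma}\label{lem:Carleman}
Let $T\leq1$, and let $W\in C([0,T];H^1(\R^n))\cap C^1([0,T];L^2(\R^n))$ be real, with compact support in $\{t<T,\ |x|>1\}$. Assume that $W(0)=0$ and $\Box W\in L^2((0,T)\times\R^n)$. Then for large $\tau$, all norms being $L^2$ norms,
\[
\tau^{1/2}\|\e^{\tau|x|^2}W_t(0)\|^2+\tau\|\e^{\tau\Phi}W_t\|^2\leq C\,\|\e^{\tau\Phi}\Box W\|^2 .
\]
\end{lemma}

\begin{proof}
After mollification we may assume that $W$ is smooth in $x$. With $w:=\e^{\tau\Phi}W$ we have $\e^{\tau\Phi}\Box W=P_1w+P_2w+3\tau w$, where
\[
P_1w:=\Box w-\tau^2(4|x|^2-t^2)w,\qquad P_2w:=2\tau\left(tw_t+2x\cdot\nabla w+(n-1)w\right).
\]
Since $w(0)=0$, integrations by parts give
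\begin{align*}
(P_1w,P_2w)&=\tau\|w_t\|^2+\tau\|\nabla w\|^2+\tau^3\iint(28|x|^2-5t^2)\,w^2,\\
(P_1w,w_t)&=-\frac12\|w_t(0)\|^2-\tau^2\iint t\,w^2 .
\end{align*}
By the first identity, $\|P_1w\|^2+\tau\|w_t\|^2+\tau^3\|w\|^2\leq C\|\e^{\tau\Phi}\Box W\|^2$ for large $\tau$. By the second, $\tau^{1/2}\|w_t(0)\|^2\leq\|P_1w\|^2+\tau\|w_t\|^2$. We conclude since $\e^{\tau\Phi}W_t=w_t+\tau tw$.
\end{proof}

\section{Representation formulas at high energy}\label{sec:rep}

We do not continue $v$ itself to a half-plane. We continue a function which is exponentially close to it.

\begin{theorem}\label{thm:rep}
There exist $\sigma>0$ and a holomorphic map $y:\Pi_\sigma\to C(\Ob)$, real for real $\kappa$, such that $\|y(\kappa)\|_\infty\leq C/|\kappa|$ and
\begin{equation}\label{eq:rep}
v=a+y(\kappa)+O(\e^{-\delta\kappa})\qquad\mbox{as }\kappa\to+\infty .
\end{equation}
In the Robin case this holds uniformly on $\Ob$. In the Dirichlet case it holds uniformly on each compact subset of $\Omega$, with $\delta$ depending on the subset.
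\end{theorem}

\begin{proof}
The first three steps concern the Robin case.
\smallskip

\noindent{\it Step 1: a boundary layer expansion.} Let $X:=\e^{-\kappa d}$, so that $|X|\leq1$ for $\re\kappa>0$, and let $J:=4n+6$. We look for an approximate solution
\[
a+\sum_{j=1}^J\kappa^{-j}y_j,\qquad y_j=\sum_{k=0}^jy_{j,k}(x)X^k,\qquad y_{j,k}\in C^\infty(\Ob;\R).
\]
Put $y_{0,0}:=a$, and $y_{j,k}:=0$ for all other indices outside this range. Regarding $X$ as an indeterminate, let $H_{j,k}$ be the coefficient of $\kappa^{-j}X^k$ in the Taylor expansion of $H(a,a+\sum\kappa^{-i}y_i)$. It depends only on $y_1,\dots,y_{j-1}$, and vanishes for $k>j$. For $j\geq1$, the coefficient of $\kappa^{2-j}X^k$ in \eqref{eq:G} is
\[
e_{j,k}:=(1-k^2|\nabla d|^2)y_{j,k}+k(2\nabla d\cdot\nabla+\Delta d)y_{j-1,k}+(V-\Delta)y_{j-2,k}+H_{j,k}.
\]
The coefficient of $\kappa^{1-j}$ in the boundary condition is $\beta_j:=\sum_k(ky_{j,k}+\cB y_{j-1,k})$.

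In the collar $\{d\leq2\delta_0\}$ we have $|\nabla d|=1$. There $e_{j,1}$ does not contain $y_{j,1}$, and $e_{1,1}=0$. Suppose that $y_1,\dots,y_{j-1}$ are known. The equation $e_{j,0}=0$ defines $y_{j,0}$ on $\Ob$. The equations $e_{j,k}=0$, $2\leq k\leq j$, define $y_{j,k}$ in the collar. Then $\beta_j=0$ gives $y_{j,1}$ on $\partial\Omega$. Since $H_{j+1,1}$ is affine in $y_{j,1}$, the equation $e_{j+1,1}=0$ is a linear ordinary differential equation along the normals, and it gives $y_{j,1}$ in the collar. We extend these functions smoothly to $\Ob$.

Choose $g\in C^\infty(\Ob;\R)$ with $\cB g=-\sum_k\cB y_{J,k}$, and set $y^\circ:=\sum_{j\leq J}\kappa^{-j}y_j+\kappa^{-J}g$. Then $|y^\circ|\leq C/|\kappa|$, $\cB(a+y^\circ)=0$, and
\[
\cG(a+y^\circ)=e+R,\qquad e:=\sum_{j\leq J}\sum_{k\geq1}\kappa^{2-j}e_{j,k}X^k,\qquad |R|\leq C|\kappa|^{2-J}.
\]
The function $e$ vanishes in the collar, so $|e|\leq C\kappa\,\e^{-2\delta_0\kappa}$ for real $\kappa$.
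\smallskip

\noindent{\it Step 2: removal of $R$.} The linearization of $\cG$ at $a+y^\circ$ is $L=-\Delta+\kappa^2+Q$, with $|Q|\leq C|\kappa|$. For $\lambda\geq0$ and $\re\kappa>0$ we have
\begin{equation}\label{eq:resolvent}
|\lambda+\kappa^2|=|\sqrt\lambda+{\rm i}\kappa|\,|\sqrt\lambda-{\rm i}\kappa|\geq|\kappa|\re\kappa .
\end{equation}
The Robin Laplacian is self-adjoint, and nonnegative after addition of a constant. Hence, for large $\sigma$ and $\kappa\in\Pi_\sigma$, the operator $L$ with the Robin condition is invertible in $L^2(\Omega)$, with $\|L^{-1}\|\leq1$. We also have, for $2\leq s<\infty$,
\[
\|r\|_{W^{2,s}}\leq C\left(\|Lr\|_\infty+|\kappa|^2\|r\|_{L^s}\right).
\]
Using this at most $n$ times, together with the Sobolev embedding, we get $\|L^{-1}\|_{L^\infty\to L^\infty}\leq C|\kappa|^{2n}$.

The problem $\cG(a+y^\circ+r)=e$, $\cB r=0$ reads $r=-L^{-1}(R+\kappa^2S(r))$, where $S(0)=0$ and $|S(r)-S(r')|\leq C(|r|+|r'|)|r-r'|$. On the ball $\|r\|_\infty\leq|\kappa|^{-2n-3}$ of $C(\Ob)$, the right hand side has norm at most $C|\kappa|^{-2n-4}$ and Lipschitz constant at most $C/|\kappa|$. So it has a unique fixed point if $\sigma$ is large. This fixed point is holomorphic in $\kappa$, being the uniform limit of the iterates of $0$. It is real for real $\kappa$, and of class $C^2(\Ob)$ by elliptic regularity. We set $y:=y^\circ+r$ and $\tilde v:=a+y$.
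\smallskip

\noindent{\it Step 3: comparison for real $\kappa$.} We have $\cG(t\tilde v)=te+Eq\tilde v^p(t^p-t)$. For $t=1\pm\e^{-\delta_0\kappa}$ and large $\kappa$ this has the sign $\pm$. Lemma \ref{lem:comparison} gives $|v-\tilde v|\leq\e^{-\delta_0\kappa}\tilde v$, which is \eqref{eq:rep}.
\smallskip

\noindent{\it Step 4: the Dirichlet case.} Let $v_N$ be the solution for the Neumann condition. Then $z:=v_N-v$ is bounded uniformly in $\kappa$ and solves $(-\Delta+P)z=0$, with $P=V+E(q\Theta(v_N,v)-1)$. We have just seen that $qv_N^{p-1}=1+O(1/\kappa)$. By \eqref{eq:Theta} and \eqref{eq:bounds}, $P\geq c\kappa^2$ on each compact subset of $\Omega$ for large $\kappa$. By Lemma \ref{lem:decay}, $z$ is exponentially small on compact subsets, and we may use the function $y$ of the Neumann problem.
\end{proof}

Near a Dirichlet boundary $v-a$ is not small. For the cubic equation on an interval, $v$ resembles $a\tanh(\kappa x/2)$, whose poles approach the interval when $\kappa$ goes to infinity along a vertical line. The next formula deals with this layer. We put $G_l(X):=(1-X)^l(1+X)^{-l-2}$.

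\begin{theorem}\label{thm:rep1D}
Let $\Omega=(0,1)$ and $p=3$, consider the Dirichlet condition, and assume \eqref{eq:one}. Let $\chi\in C^\infty([0,1];[0,1])$ equal $1$ on $[0,1/2]$ and $0$ near $1$. For $\theta\in[0,1]$ set
\[
(V^\theta,q^\theta):=(V_1,q_1)+\theta\chi\,(V_2-V_1,q_2-q_1),\qquad a^\theta:=(q^\theta)^{-1/2},\qquad A^\theta:=a^\theta(0)/a^\theta .
\]
There exist $\sigma>0$ and a continuous function $K^\theta(x,\kappa)$ on $[0,1]^2\times\Pi_\sigma$, holomorphic in $\kappa$, such that, with the notation \eqref{eq:f} and as $\kappa\to+\infty$,
\begin{equation}\label{eq:rep1D}
v_1'(0)-v_2'(0)=E^{(l-1)/2}\int_0^1\!\!\int_0^1\chi(x) f(x)\,K^\theta(x,\kappa)\,dx\,d\theta+O(\e^{-\delta\kappa}).
\end{equation}
Moreover, writing $\tau:=\re\kappa$, we have uniformly for $x>0$, $\theta\in[0,1]$ and $\kappa\in\Pi_\sigma$
\begin{equation}\label{eq:kernel}
K^\theta=4\,\omega^\theta(\kappa)\,(a^\theta)^l\,\e^{-\kappa x}\left[G_l(A^\theta\e^{-\kappa x})+O\left(|\kappa|^{-3/4}\min(1,\tau x)^{-7}\right)\right],
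\end{equation}
where $\omega^\theta(\kappa)=1+O(1/\tau)$ does not depend on $x$.
\end{theorem}

\begin{proof}
We omit $\theta$ until the last step, all estimates being uniform in $\theta$. The number $\sigma$ is increased whenever necessary. Here $E=\kappa^2/2$.
\smallskip

\noindent{\it Step 1: a first order system.} Put $b:=2a'/a$ and $Q:=V-a''/a$. The substitution $\tilde v=a(1-X)/D$, where $D:=1+X$, turns $\cG(\tilde v)=0$ into
\begin{equation}\label{eq:X}
D(X''+bX')-2X'^2=\kappa^2X(1-X)-\tfrac12Q(1-X)D^2 .
\end{equation}
For any function $\Psi(x,X)$, a direct substitution shows that \eqref{eq:X} follows from the system
\begin{equation}\label{eq:system}
X'=-\kappa X+\Psi+D^4\mu,\qquad \mu'=(\kappa-\Psi_X-b)\mu-2D^3\mu^2+T ,
\end{equation}
where $T(x,X):=D^{-5}\left[\kappa(\cL\Psi+bDX)-\cN(\Psi)\right]$ and
\[
\cL\Psi:=D^5\partial_X(D^{-4}X\Psi),\qquad
\cN(\Psi):=D(\Psi_x+\Psi\Psi_X+b\Psi)-2\Psi^2+\tfrac12Q(1-X)D^2 .
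\]
We choose $\Psi:=\Psi_0+\kappa^{-1}\Psi_1$, with
\[
\Psi_0:=-\frac b6\,XD(X+3),\qquad \Psi_1:=\frac{D^4}{X}\int_0^X\frac{\cN(\Psi_0)(x,Y)}{(1+Y)^5}\,dY .
\]
Then $\cL\Psi_0=-bDX$ and $\cL\Psi_1=\cN(\Psi_0)$, so that $T=D^{-5}[\cN(\Psi_0)-\cN(\Psi)]$.

The polynomial $\cN(\Psi_0)$ is divisible by $D^2$. Hence $\Psi_1$ is holomorphic for $X\notin(-\infty,-1]$, and $X\Psi_1$ is the sum of a polynomial divisible by $D^2$ and of a multiple of $D^4\log D$. Thus $|\partial_X^j\Psi_1|+|\partial_X^j\partial_x\Psi_1|\leq C|D|^{2-j}$ for $j\leq2$ and $|X|\leq1$. Since $\Psi_0=O(D)$, it follows that for $|X|\leq1$, $X\neq-1$,
\begin{equation}\label{eq:T}
|\Psi|+|\Psi_X|+|\Psi_{XX}|\leq C,\qquad |T|\leq \frac{C}{|\kappa||D|^2},\qquad |T_X|\leq \frac{C}{|\kappa||D|^3}.
\end{equation}

\noindent{\it Step 2: solution of \eqref{eq:system} with $X(0)=1$ and $\mu(1)=0$.} Set $\rho(x):=\min\{1,\tau(x+|\kappa|^{-1})\}$. Then $|\kappa|\rho\geq\tau$, and for $j=2,3$
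\begin{equation}\label{eq:rho}
\int_x^1\frac{\e^{-\tau(s-x)}}{\rho(s)^{j}}\,ds\leq\frac{C}{\tau\rho(x)^{j-1}},\qquad
\int_0^1\frac{ds}{\rho}\leq C\log|\kappa|,\qquad \int_0^1\frac{ds}{|\kappa|\rho^2}\leq\frac2\tau .
\end{equation}
Let ${\mathcal S}:=\{\mu\in C([0,1])\,;\,|\mu|\leq1/(|\kappa|\rho)\}$, with the uniform norm. For $\mu\in{\mathcal S}$, let $X$ solve the first equation of \eqref{eq:system} with $X(0)=1$. As long as $|X|\leq1$ we have $|X|'\leq-(\tau-C)|X|+C/\tau$ and $|X'|\leq2|\kappa|$. So $X$ exists on $[0,1]$, and
\begin{equation}\label{eq:margin}
|X|\leq1-c\min(1,\tau x),\qquad |X-1|\leq2|\kappa|x .
\end{equation}
For each $x$ these two conditions define a convex set, on which $|D|\geq c\rho$. Define
\[
({\mathcal T}\mu)(x):=-\int_x^1\e^{-\kappa(s-x)}\left[T-(\Psi_X+b)\mu-2D^3\mu^2\right](s)\,ds .
\]
By \eqref{eq:T} the bracket is $O(|\kappa|^{-1}\rho^{-2})$. By \eqref{eq:rho}, $|{\mathcal T}\mu|\leq C/(\tau|\kappa|\rho)$, so ${\mathcal T}$ maps ${\mathcal S}$ into itself.

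If two elements of ${\mathcal S}$ are at distance $\epsilon$, the corresponding functions $X$ differ by at most $C\epsilon\min(x,1/\tau)\leq C\epsilon\rho/\tau$. The brackets then differ by at most $C\epsilon(1+\tau^{-1}|\kappa|^{-1}\rho^{-2})$, and the images by at most $C\epsilon/\tau$. So ${\mathcal T}$ is a contraction. Its fixed point solves \eqref{eq:system}. It is continuous in $(\theta,\kappa)$ and holomorphic in $\kappa$, as the uniform limit of the iterates of $0$. We obtain a solution of $\cG(\tilde v)=0$ with $\tilde v(0)=0$.

The function $Y:=X-\kappa^{-1}b\,(\frac23X^2+\frac1{12}X^3)$ satisfies $Y'=-(\kappa+b/2)Y+O(|\kappa|^{-1}\rho^{-1})$. Since $A=\exp(-\frac12\int_0^xb)$, we deduce from \eqref{eq:rho} that
\begin{equation}\label{eq:Xas}
X=A\,\e^{-\kappa x}+O(|\kappa|^{-3/4}).
\end{equation}

\noindent{\it Step 3: the linearized equation.} The linearization of \eqref{eq:system} has the solution $(\xi,R\xi)$, where
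\[
\xi(x):=\exp\int_0^x\left(-\kappa+\Psi_X+4D^3\mu+D^4R\right)ds,
\]
provided that
\[
R'=\left(2\kappa-2\Psi_X-b-8D^3\mu-D^4R\right)R+\left(T_X-\Psi_{XX}\mu-6D^2\mu^2\right).
\]
We solve this equation backwards from $R(1)=0$. Its last term is $O(|\kappa|^{-1}\rho^{-3})$. If $|R|\leq|\kappa|^{-1}\rho^{-2}$ on $[x,1]$, then $\int_x^1|R|\leq2/\tau$, and variation of constants together with \eqref{eq:rho} gives the better bound $|R|\leq C\tau^{-1}|\kappa|^{-1}\rho^{-2}$ on $[x,1]$. So $R$ exists on $[0,1]$ and $|R|\leq|\kappa|^{-1}\rho^{-2}$.

We have $\Psi_X=-\frac b6(3+8X+3X^2)+O(|\kappa|^{-1})$. For $j=1,2$ we have $X^j=-(X^j)'/(j\kappa)+O(|\kappa|^{-1})$, so an integration by parts gives $\int_0^xbX^j=O(|\kappa|^{-1})$. Also $\int_0^1|\mu|=O(|\kappa|^{-3/4})$ and $\int_x^1|R|\leq\min(2/\tau,|\kappa|^{-1}\rho(x)^{-2})$. With $\omega:=\exp\int_0^1D^4R=1+O(1/\tau)$, we get
\begin{equation}\label{eq:xi}
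\xi=\omega A\,\e^{-\kappa x}\left(1+O(|\kappa|^{-3/4}\rho^{-2})\right).
\end{equation}
The function $h:=4\xi/(AD^2)$ is a constant multiple of the corresponding variation $-2a\xi/D^2$ of $\tilde v$. Hence
\[
-h''+\left(V+E(3q\tilde v^2-1)\right)h=0,\qquad h(0)=1 .
\]
We define $K:=\tilde v^{\,l}h=4a^lG_l(X)\xi/A$. On the segment joining $X$ to $A\e^{-\kappa x}$ we have $|G_l|\leq C\min(1,\tau x)^{-5}$ and $|G_l'|\leq C\min(1,\tau x)^{-6}$. So \eqref{eq:kernel} follows from \eqref{eq:Xas} and \eqref{eq:xi}.
\smallskip

\noindent{\it Step 4: proof of \eqref{eq:rep1D}.} Let $\kappa$ be real and large. The coefficients do not depend on $\theta$ near $x=1$. So the condition $\mu(1)=0$ is a smooth relation $\tilde v'(1)=\beta(\tilde v(1))$, with $\beta$ independent of $\theta$, and $R(1)=0$ means that $h'(1)=\beta'(\tilde v(1))h(1)$. Consider the solutions obtained by shooting from $x=1$ under this relation. The derivative of their value at $0$ with respect to their value at $1$ is $h(0)/h(1)\neq0$. By the implicit function theorem, the continuous family $\tilde v^\theta$ is of class $C^1$ in $\theta$. We differentiate the equation in $\theta$, multiply by $h$ and integrate by parts. The terms at $x=1$ cancel, and we find
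\[
\partial_\theta(\tilde v^\theta)'(0)=-E^{(l-1)/2}\int_0^1\chi fK^\theta\,dx .
\]

It remains to show that $\tilde v'(0)-v'(0)=O(\e^{-\delta\kappa})$ when $(\tilde v,v)$ is $(\tilde v^0,v_1)$ or $(\tilde v^1,v_2)$. In both cases $\tilde v$ and $v$ are positive solutions of the same equation on $(0,1/2]$ and vanish at $0$. The functions $\eta:=\tilde v/v-1$ and $W:=\tilde v'v-\tilde vv'$ satisfy
\[
v^2\eta'=W,\qquad W'=Eq\,\tilde vv^2(\tilde v+v)\,\eta,\qquad W(0)=0 .
\]
Assume $\eta(0)>0$, the case $\eta(0)<0$ being symmetric. Then $\eta$ and $W$ are nondecreasing. On $[1/\kappa,1/2]$ both $v$ and $\tilde v$ lie between two positive constants, by \eqref{eq:bounds} and \eqref{eq:margin}. There $(\kappa\eta+W)'\geq c\kappa(\kappa\eta+W)$. Since $\kappa\eta+W\leq C\kappa^2$ at $x=1/2$, we get $\eta(0)\leq C\e^{-\delta\kappa}$. Finally $\tilde v'(0)-v'(0)=\eta(0)v'(0)$, and $|v'(0)|\leq C\kappa^2$.
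\end{proof}

\section{Proof of the main results}\label{sec:proofs}

By Lemma \ref{lem:reduction}, in the proofs of Theorems \ref{thm:simple}--\ref{thm:1D} we may assume that $q_1,q_2>0$ and that, for all large $\kappa$, the function $z:=v_1-v_2$ satisfies
\begin{equation}\label{eq:Cauchy}
z=\partial_\nu z=0\quad\mbox{on }\Gamma .
\end{equation}
We begin with two lemmas. The first is a local uniqueness result for an inverse source problem.

\begin{lemma}\label{lem:source}
Let $U$ be an open ball centred at $x_0$, and let $B$ be a closed ball with $x_0\in\partial B$. Let $F\in L^\infty(U;\R)$ vanish outside $B$. Let $k,r:\Pi_\sigma\to L^\infty(U)$ be bounded and holomorphic, and real for real $\kappa$. Assume that for all large real $\kappa$ there is a real $\zeta\in W^{2,\infty}(U)$, vanishing outside $B$, such that $\|\zeta\|_\infty\leq C$ and
\begin{equation}\label{eq:source}
(-\Delta+\kappa^2+\kappa k)\zeta=F\,(1+r/\kappa)+O(\e^{-\delta\kappa})\quad\mbox{in }L^\infty(U).
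\end{equation}
Then $F=0$ near $x_0$.
\end{lemma}

\begin{proof}
{\it Step 1: a wave equation.} Extend $F,k,r$ by zero to $\R^n$, and let $R_0:=(-\Delta+\kappa^2)^{-1}$ in $L^2(\R^n)$. By \eqref{eq:resolvent}, $\|\kappa R_0\|\leq1/\re\kappa$. After increasing $\sigma$, we may therefore define on $\Pi_\sigma$
\[
\widehat Z:=(1+\kappa R_0k)^{-1}R_0\left(F(1+r/\kappa)\right).
\]
This function solves \eqref{eq:source} in $\R^n$ with no error term. Now $\kappa R_0F$ is the Laplace transform of $\cos(t\sqrt{-\Delta})F$, and $Fr/\kappa\in\cH^2_\sigma$. Hence $\kappa\widehat Z$ and
\[
\widehat G:=Fr/\kappa-k\,\kappa\widehat Z
\]
belong to $\cH^2_\sigma$. Let $G$ be the inverse transform of $\widehat G$, and let $Z$ be the finite energy solution of
\[
\Box Z=G,\qquad Z(0)=0,\qquad Z_t(0)=F .
\]
Since $(-\Delta+\kappa^2)\widehat Z=F+\widehat G$, the Laplace transforms of $Z$ and $Z_t$ are $\widehat Z$ and $\kappa\widehat Z$. The functions $G$ and $Z$ are real.

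For large real $\kappa$, the function $\widehat Z$ is uniformly bounded, by the maximum principle. Lemma \ref{lem:decay} shows that $\widehat Z-\zeta=O(\e^{-\delta\kappa})$ in $U'$. So $\widehat Z$ is exponentially small in $U'\setminus B$. By Lemma \ref{lem:Laplace} there is $T\in(0,1]$ such that
\begin{equation}\label{eq:support}
Z=0\quad\mbox{in }(0,T)\times(U'\setminus B).
\end{equation}

\noindent{\it Step 2: the memory term.} Multiplication by $k$ is bounded on $\cH^2_\sigma$. It commutes with multiplication by $\e^{-\kappa s}$, and by any bounded function $g(x)$. So the values of $Z_t$ for $t>s$ do not affect $G$ on $(0,s)$, and
\[
\int_0^s\|gG\|^2dt\leq C\|gF\|^2+C\int_0^s\|gZ_t\|^2dt,\qquad 0<s\leq T,
\]
with $C$ independent of $g$ and $s$. For $\tau>0$, the decreasing function $\e^{-\tau t^2}$ on $(0,T)$ is an average of the indicator functions of the intervals $(0,s)$, $0<s\leq T$, with respect to a probability measure. Consequently
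\begin{equation}\label{eq:memory}
\int_0^T\e^{-\tau t^2}\|gG\|^2dt\leq C\|gF\|^2+C\int_0^T\e^{-\tau t^2}\|gZ_t\|^2dt .
\end{equation}

\noindent{\it Step 3: the Carleman estimate.} Place the origin on the half-line from $x_0$ through the centre of $B$, so far away that $|x|\geq2$ on $U$ and $|x|<|x_0|$ on $B\setminus\{x_0\}$. Let $\chi_1\in C_c^\infty(U')$ equal $1$ near $x_0$, and let $\chi_2\in C^\infty([0,T])$ equal $1$ on $[0,T/2]$ and $0$ near $T$. Set $W:=\chi_1(x)\chi_2(t)Z$.

By \eqref{eq:support}, there is $\epsilon>0$ such that the square integrable functions $\Box W-\chi_1G$ and $W_t-\chi_1Z_t$ are supported in $\{\Phi\leq|x_0|^2-\epsilon\}$. We apply Lemma \ref{lem:Carleman}, and then \eqref{eq:memory} with $g:=\chi_1\e^{\tau|x|^2}$. This gives
\[
\tau^{1/2}\|gF\|^2+\tau\|\e^{\tau\Phi}W_t\|^2\leq C\left(\|gF\|^2+\|\e^{\tau\Phi}W_t\|^2+\e^{2\tau(|x_0|^2-\epsilon)}\right).
\]
For large $\tau$ we get $\|\chi_1\e^{\tau|x|^2}F\|\leq C\e^{\tau(|x_0|^2-\epsilon)}$. Letting $\tau\to\infty$, we conclude that $\chi_1F=0$ where $|x|^2>|x_0|^2-\epsilon$.
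\end{proof}

The second lemma is a boundary determination result.

\begin{lemma}\label{lem:flat}
In the Dirichlet case, \eqref{eq:one} and \eqref{eq:Cauchy} imply that $f$ vanishes to infinite order on $\Gamma$.
\end{lemma}

\begin{proof}
The function $z$ solves $(-\Delta+P)z=g$, where $P:=V_1+E(q_1\Theta(v_1,v_2)-1)$, and $g$ is $fv_2$ or $Efv_2^p$. We have $|P|\leq C\kappa^2$. We first show that for large $\kappa$
\begin{equation}\label{eq:coercive}
{\mathcal Q}(\phi):=\int_\Omega\left(|\nabla\phi|^2+P\phi^2\right)dx\geq c\kappa^2\|\phi\|^2,\qquad\phi\in H^1_0(\Omega).
\end{equation}
The Dirichlet operator $-\Delta+V_1+E(q_1v_1^{p-1}-1)$ annihilates $v_1>0$, so it is nonnegative. By \eqref{eq:Theta} and \eqref{eq:bounds}, for each $\epsilon>0$ we have ${\mathcal Q}(\phi)\geq c_\epsilon\kappa^2\int_{d\geq\epsilon/\kappa}\phi^2$. On the other hand, Poincar\'e's inequality in a thin layer gives
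\[
\int_{d<\epsilon/\kappa}\phi^2\leq C\epsilon^2\kappa^{-2}\|\nabla\phi\|^2\leq C\epsilon^2\left(\kappa^{-2}{\mathcal Q}(\phi)+\|\phi\|^2\right).
\]
For small $\epsilon$ these two inequalities yield \eqref{eq:coercive}.

Suppose the lemma is false, and consider the normal derivative of $f$ of lowest order which does not vanish identically on $\Gamma$. Let $x_0\in\Gamma$ be a point where it is not zero. There is a ball $U$ centred at $x_0$, with $\overline U\cap\partial\Omega\subset\Gamma$, such that $f$ has a strict constant sign in $U\cap\Omega$. Choose $x_*\notin\Ob$ such that $\varrho(x):=|x-x_*|-|x_0-x_*|$ is positive on $\Ob\setminus\{x_0\}$, and let $\varrho_0>0$ be a lower bound for $\varrho$ on $\Ob\setminus U$.

For a fixed large $L$, the function $\psi:=\e^{-L\kappa\varrho}$ satisfies $0\leq(\Delta-P)\psi\leq C\kappa^2\psi$. Let $h\in H^1_0(\Omega)$ solve $(-\Delta+P)h=(\Delta-P)\psi$. Testing with the negative part of $h$ and using \eqref{eq:coercive}, we see that $h\geq0$. Testing with $\e^{2\epsilon\kappa\varrho}h$, for a fixed small $\epsilon\in(0,L)$, we get the Agmon estimate
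\[
{\mathcal Q}(\e^{\epsilon\kappa\varrho}h)-\epsilon^2\kappa^2\|\e^{\epsilon\kappa\varrho}h\|^2\leq C\kappa^2\|\e^{\epsilon\kappa\varrho}h\|,
\]
so that $\|\e^{\epsilon\kappa\varrho}h\|\leq C$. By Green's formula and \eqref{eq:Cauchy},
\[
\int_\Omega g\,(\psi+h)\,dx=-\int_{\partial\Omega\setminus\Gamma}\psi\,\partial_\nu z\,dS .
\]
Together with \eqref{eq:bounds} and $h\geq0$, this gives $\int_{U\cap\Omega}|g|\psi\leq C\kappa^2\e^{-\epsilon\varrho_0\kappa}$. Now fix a closed ball in $U\cap\Omega$ on which $L\varrho\leq\epsilon\varrho_0/2$. On it $|g|\geq c$, so the left hand side is at least $c\,\e^{-\epsilon\varrho_0\kappa/2}$. This is a contradiction for large $\kappa$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:simple} and \ref{thm:main}}

Only Theorem \ref{thm:main} needs a proof. In the Dirichlet case, Lemma \ref{lem:flat} and the analyticity assumption show that $f=0$ near $\Gamma$.

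Suppose that ${\rm supp}\,f$ contains a point outside the convex hull of the compact set $\partial\Omega\setminus\Gamma$. There is a closed ball which contains $\partial\Omega\setminus\Gamma$ but not this point. Let $B$ be the smallest concentric closed ball containing ${\rm supp}\,f$, and let $x_0\in\partial B\cap{\rm supp}\,f$. The set $\partial\Omega\setminus\Gamma$ lies in the interior of $B$. Hence $x_0\in\Omega\cup\Gamma$, and in the Dirichlet case $x_0\in\Omega$.

Extend $z$ by zero outside $\Omega$. By \eqref{eq:Cauchy}, the extension belongs to $W^{2,\infty}_{\rm loc}$ away from $\partial\Omega\setminus\Gamma$. Outside $B$ the two equations coincide, so that $|\Delta z|\leq C\kappa^2|z|$ there. Each component of $\R^n\setminus B$ is unbounded, and thus contains an open set where $z=0$. By unique continuation \cite[Theorem 17.2.6]{Ho}, $z=0$ outside $B$.

Choose an open ball $U$ centred at $x_0$, with $\overline U\subset\Omega$ if $x_0\in\Omega$, and $\overline U\cap\partial\Omega\subset\Gamma$ otherwise. Then \eqref{eq:rep} holds uniformly on $U\cap\Omega$ for both pairs, with functions $y_1(\kappa)$ and $y_2(\kappa)$. Integrating the gradient of $H$ along a segment, we write
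\[
H(a_1,v_1)-H(a_2,v_2)=M\,z+M'\,(a_1-a_2).
\]
Here $M$ and $M'$ are, uniformly in $x$, analytic functions of $(v_1-a_1,v_2-a_2)$ near $(0,0)$. They vanish at $(0,0)$, because $\nabla H=0$ on $\{v=a\}$. Subtracting the equations \eqref{eq:G}, we obtain
\begin{equation}\label{eq:diff}
(-\Delta+\kappa^2+V_1+\kappa^2M)z=(V_2-V_1)v_2+\kappa^2(a_1-a_2)(1-M').
\end{equation}
Let $\widetilde M,\widetilde M'$ be the values of $M,M'$ at $(y_1(\kappa),y_2(\kappa))$. They are holomorphic and $O(1/|\kappa|)$ in a half-plane, and for real $\kappa$ they differ from $M,M'$ by $O(\e^{-\delta\kappa})$ on $U\cap\Omega$. We set $k:=\kappa\widetilde M+V_1/\kappa$, and
\[
\begin{array}{llll}
\zeta:=z, & F:=(V_2-V_1)a_2, & r:=\kappa y_2/a_2, & \mbox{if }q_1\equiv q_2,\\[3pt]
\zeta:=z/\kappa^2, & F:=a_1-a_2, & r:=-\kappa\widetilde M', & \mbox{otherwise,}
\end{array}
\]
all functions being zero on $U\setminus\Omega$. Since $z$ is bounded uniformly in $\kappa$, \eqref{eq:diff} implies \eqref{eq:source}. By Lemma \ref{lem:source}, $F=0$ near $x_0$. But $F$ and $f$ have the same zeros in $\Omega$, and this contradicts $x_0\in{\rm supp}\,f$. \qed

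\subsection{Proof of Theorem \ref{thm:1D}}

It suffices to show that $f=0$ near $0$, since Theorem \ref{thm:main} then applies with $\Gamma=\{0\}$. With the notation of Theorem \ref{thm:rep1D}, set
\[
{\mathcal I}(\kappa):=\int_0^1\!\!\int_0^1\chi fK^\theta\,dx\,d\theta,\qquad \cA(\tau):=\|\e^{-\tau x}\chi f\|_{L^2(0,1)} .
\]
By \eqref{eq:rep1D} and \eqref{eq:Cauchy}, ${\mathcal I}(\kappa)=O(\e^{-\delta\kappa})$ for real $\kappa$. By Lemma \ref{lem:flat}, $\cA(\tau)=O(\tau^{-N})$ for every $N$. This ensures the convergence of the series below.

Write $G_l(X)=\sum_{j\geq0}g_jX^j$, where $g_0=1$ and $|g_j|\leq C(1+j)^4$. We insert \eqref{eq:kernel} in ${\mathcal I}$ and estimate each contribution in the norm $\|\cdot\|_{(\tau)}$, for large $\tau$. The leading one is
\[
{\mathcal I}_0(\kappa):=\int_0^1\chi f\,\e^{-\kappa x}\left(4\int_0^1(a^\theta)^l\,d\theta\right)dx ,
\]
and by Plancherel's theorem $c\cA(\tau)\leq\|{\mathcal I}_0\|_{(\tau)}\leq C\cA(\tau)$. In the term $j=0$, the factor $\omega^\theta-1$ contributes at most $C\cA(\tau)/\tau$. Since $A^\theta(x)\leq\e^{\tau x/2}$, Plancherel's theorem also bounds the term of index $j\geq1$ by $C|g_j|\,\cA((1+j/2)\tau)$. For the remainder in \eqref{eq:kernel} we use the Cauchy--Schwarz inequality in $x$, together with
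\[
\min(1,\tau x)^{-7}\leq C\sum_{j\geq0}(1+j)^6\e^{-j\tau x/2},\qquad \int_\R|\tau+{\rm i}\xi|^{-3/2}d\xi\leq C\tau^{-1/2}.
\]
Altogether we obtain, for $\tau\geq\sigma$ with $\sigma$ large,
\begin{equation}\label{eq:I}
\|{\mathcal I}-{\mathcal I}_0\|_{(\tau)}\leq C\tau^{-1/4}\cA(\tau)+C\sum_{j\geq1}j^6\cA\left((1+j/2)\tau\right).
\end{equation}

In particular ${\mathcal I}\in\cH^2_\sigma$. By Lemma \ref{lem:Laplace} its inverse transform vanishes on $(0,\delta)$, so that $\|{\mathcal I}\|_{(\tau)}\leq C\e^{-\delta\tau}$. From now on $\delta$ is fixed. After increasing $\sigma$, \eqref{eq:I} gives
\[
\cA(\tau)\leq C_0\,\e^{-\delta\tau}+C_0\sum_{j\geq1}j^6\cA\left((1+j/2)\tau\right),\qquad\tau\geq\sigma .
\]
For real $N>7$, the finite number $S_N:=\sup_{\tau\geq\sigma}\tau^N\cA(\tau)$ therefore satisfies
\[
S_N\leq C_0\left(\frac{N}{\e\,\delta}\right)^N+C_0\,S_N\sum_{j\geq1}j^6(1+j/2)^{-N}.
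\]
For all large $N$ the last term is at most $S_N/2$, and then $\cA(\tau)\leq2C_0(N/(\e\delta\tau))^N$. The choice $N=\delta\tau$ yields $\cA(\tau)\leq2C_0\e^{-\delta\tau}$ for large $\tau$. Hence $\chi f=0$ on $(0,\delta)$. \qed

\subsection{Proof of Theorem \ref{thm:both}}

The potential is obtained from the small amplitude limit, as in \cite[\S3.6.2]{Ren}. Let $\psi(x,E)$ solve $-\psi''+V\psi=E\psi$, with $\psi(0,E)=0$ and $\psi'(0,E)=1$. Let $u_j$ be bound states with energies $E_j\to E$ and with $u_j'(0)\to0$. By continuous dependence for the initial value problem, $u_j/u_j'(0)\to\psi(\cdot,E)$ in $C^3([0,1])$. So $E$ is a Dirichlet eigenvalue, and $u_j'(1)/u_j'(0)\to\psi'(1,E)$. Conversely, every Dirichlet eigenvalue $\lambda_k$ is simple, hence is the limit of such a sequence \cite{CR}.

Thus ${\mathcal D}(V,q)$ determines the sequence $(\lambda_k,\psi'(1,\lambda_k))_{k\geq1}$. This sequence determines a real potential in $L^2(0,1)$, see \cite[Chapter 3]{PT}. Therefore $V_1\equiv V_2$.

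Now let $E\in I_1$ be close to $\lambda_1$. By assumption the second pair has a bound state $u$ of energy $E$ with $u'(0)=u_{1,E}'(0)$, and this number is small and positive. By the convergence above, $u/u'(0)$ is close to $\psi(\cdot,\lambda_1)$ in $C^3([0,1])$. In particular $u>0$ in $(0,1)$. With $t:=\int_0^1u\phi_1\,dx>0$, the triple $(t^2,E,u/t)$ solves \eqref{eq:bif} for the second pair and is close to $(0,\lambda_1,\phi_1)$. By local uniqueness, $E\in I_2$ and $u=u_{2,E}$. The two pairs thus have the same principal data on $\{0\}$, and Theorem \ref{thm:1D} gives $q_1\equiv q_2$. \qed

\end{document}
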